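# Expressive Completeness of the Ambient Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ambient Logic (AL) is a modal logic, without recursion, for the calculus of Mobile Ambients (MA). We ask which sets of processes it defines. Every definable set is arithmetical, finitely supported, and closed under a finite approximant of an intensional congruence. We prove that these conditions are also sufficient, both for arbitrary sets of finite input-free processes and for invariance and reachability properties of processes with guarded replication. We also show that AL defines every arithmetical, finitely supported property of finite trees, and every such property of arbitrary processes that is invariant under contextual equivalence. Counterexamples mark the limits of these results. One of them shows that replication is not definable.

## 1. Introduction

The Ambient Logic of Cardelli and Gordon [5] describes processes of Mobile Ambients [4]. A process is a tree of named locations, the ambients, which rearranges itself by exercising capabilities. The logic can split this tree, descend into it, place it in a context and let it evolve. It has no fixed-point operator, and no connective for capabilities, communication or replication. It is also the basis of a query language for trees [3].

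Hirschkoff, Lozes and Sangiorgi [10] showed that much of what is missing can be derived. They gave formulas for capabilities, communication, finiteness, name occurrence and some forms of replication, and characteristic formulas for image-finite processes. In [11] they determined which pairs of processes AL separates. These results concern particular properties and individual processes. They leave open the question behind them: *which sets of processes does AL define?*

Three necessary conditions are easy to find. A definable set is arithmetical. It is finitely supported, because a formula mentions finitely many names. And it is closed under some relation $\approx_k$, which holds of two processes if they cannot be told apart in $k$ rounds of splitting them, entering an ambient, or running both in the same context. Unlike the usual Ehrenfeucht–Fraïssé equivalences, $\approx_k$ has infinitely many classes once $k\ge3$. We call a set with these three properties *admissible*, and prove the following.

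1. A set of finite input-free processes is definable iff it is admissible (Theorem 6.2).
2. Among processes with guarded replication, which may communicate and have infinitely many states, a set closed under reduction or under its converse is definable iff it is admissible (Theorem 5.3). This describes exactly the properties of the forms $\Box\mathcal A$ and $\Diamond\mathcal A$.
3. For finite input-free processes of bounded sequentiality degree, the third condition reduces to closure under structural congruence (Theorem 6.4). In particular, AL defines every computable, finitely supported property of finite trees.
4. On the whole calculus, a set closed under contextual equivalence is definable iff it is arithmetical and finitely supported (Theorem 5.1).

We also show that the bound in (3) is needed, and that (2) fails if either of its hypotheses is dropped. Thus admissibility does not characterise all the definable sets of the full calculus, and we offer no such characterisation. Finally, we answer a question of [10, §4.3]: the formulas $!\mathcal A$ for replication cannot be extended to all formulas $\mathcal A$ whose models are single.

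The main difficulty is that one formula must handle processes and contexts of unbounded depth. Our formulas keep a description of the context in an inert table, on which they can do arithmetic. Pieces of the context are delivered on demand by packets of a few fixed shapes. Similar packets carry tables into the ambients of the process under examination.

**Structure of the paper.** Section 2 presents the calculus, the logic and the necessary conditions. Sections 3 and 4 construct formulas for arithmetic and for contexts. Section 5 derives the results on infinite processes, and Section 6 those on finite ones. Section 7 contains the counterexamples.

**Earlier work.** The closest results are those of [10, 11]. Our relations $\approx_k$ adapt Sangiorgi's intensional bisimilarity [13], its approximants in [11], and the games of [8]. An exact characterisation, by Presburger constraints, is known for the static quantifier-free fragment of AL [7]. We know of none for the logic with time.

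Coding finite structures as trees of names is due to Charatonik and Talbot [6], and carrying a valuation as a process to Caires and Lozes [2]. Brochenin, Demri and Lozes [1] obtained weak second-order logic from the adjunct of separation logic, and Section 3 is in the same spirit. Ambients used as packets go back to [4]. Lemma 6.1 is a quantitative version of the finiteness test of [10, §4.1].

## 2. Background

### 2.1 Syntax and operational semantics

We use the calculus of [10], which has no restriction and communicates only names. With $\eta$ ranging over names and variables, the grammar is

$$P ::= \mathbf 0,\ \ P\mid P,\ \ !P,\ \ \mathsf{cap}.P,\ \ \eta[P],\ \ \langle\eta\rangle,\ \ (x)P \qquad\quad \mathsf{cap} ::= \mathsf{in}\,\eta,\ \ \mathsf{out}\,\eta,\ \ \mathsf{open}\,\eta .$$

Processes are closed. We omit trailing $\mathbf 0$'s and write $P^r$ for $r$ parallel copies of $P$. Structural congruence $\equiv$ is the least congruence that makes $(\mid,\mathbf 0)$ a commutative monoid and satisfies $!P\equiv\,!P\mid P$, $\;!\mathbf 0\equiv\mathbf 0$, $\;!(P\mid Q)\equiv\,!P\mid\,!Q$ and $!!P\equiv\,!P$.

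A process is *single* if it is congruent to one of the last four forms. Up to $\equiv$, a process is a multiset of finitely many distinct single processes, its *components*, with multiplicities in $\mathbb N\cup\{\omega\}$. Hence $\equiv$ is decidable and has the *refinement property*: if $P_1\mid P_2\equiv Q_1\mid\dots\mid Q_r$, then each $Q_j$ can be split in two so that the first parts compose to $P_1$ and the second parts to $P_2$.

*Static contexts* are given by $C::=\{\cdot\},\ C\mid R,\ n[C]$. Reduction is the closure under static contexts and $\equiv$ of

$$\begin{array}{ll}
\mathsf{open}\,n.P\mid n[Q]\to P\mid Q, & n[\mathsf{in}\,m.P\mid Q]\mid m[R]\to m[n[P\mid Q]\mid R],\\
\langle n\rangle\mid (x)P\to P\{n/x\}, & m[n[\mathsf{out}\,m.P\mid Q]\mid R]\to n[P\mid Q]\mid m[R].
\end{array}$$

We write $\Rightarrow$ for the least preorder containing $\to$ and $\equiv$, and call $P'$ a *reduct* of $P$ if $P\Rightarrow P'$. A subterm is *active* if it is not under a prefix or an abstraction.

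A process has the *barb* $n$ if it has a component $n[P']$, and $P\Downarrow n$ means that some reduct of $P$ has this barb. Following the context lemma of [9], we call $P$ and $Q$ *contextually equivalent* if $C\{P\}\Downarrow n\iff C\{Q\}\Downarrow n$ for all static $C$ and all $n$.

A process is *finite* if it is congruent to one without replication. We consider two subcalculi, both closed under reduction:

- $\mathrm{MA_F}$ consists of the finite processes without abstractions;
- $\mathrm{MA_G}$ consists of the processes with *guarded replication*: up to $\equiv$, replication is applied only to prefixes, abstractions and messages.

### 2.2 The Ambient Logic

Besides $\top,\neg,\vee$ and quantification $\forall x$ over names, the logic has the following connectives:

$$\begin{array}{lcl}
P\models\mathbf 0 &\text{iff}& P\equiv\mathbf 0,\\
P\models n[\mathcal A] &\text{iff}& P\equiv n[P'] \text{ with } P'\models\mathcal A,\\
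P\models\mathcal A\mid\mathcal B &\text{iff}& P\equiv P_1\mid P_2\text{ with }P_1\models\mathcal A,\ P_2\models\mathcal B,\\
P\models\Diamond\mathcal A &\text{iff}& P\Rightarrow P'\text{ with }P'\models\mathcal A,\\
P\models\mathcal A@n &\text{iff}& n[P]\models\mathcal A,\\
P\models\mathcal A\triangleright\mathcal B &\text{iff}& P\mid R\models\mathcal B\text{ for all }R\models\mathcal A.
\end{array}$$

We write $\Box\mathcal A$ for $\neg\Diamond\neg\mathcal A$, and $\mathcal A\blacktriangleright\mathcal B$ for $\neg(\mathcal A\triangleright\neg\mathcal B)$. Equality of names is definable, and so is $\mathcal A^\omega$, which says that all components satisfy $\mathcal A$ [10, §3.1].

Let $\equiv_E$ be structural congruence extended with the eta law $(x)(\langle x\rangle\mid(x)P)=(x)P$. We use these published results.

**Proposition 2.1.**

1. There are formulas $©n$ and $\phi_{\rm fin}$ that hold of $P$ iff, respectively, $n$ occurs in $P$ and $P$ is finite [10, §4].
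2. Processes related by $\equiv_E$ satisfy the same formulas [10, §5.1].
3. For each finite $G$ there is a formula whose models are exactly the processes $P\equiv_E G$ ([10, §5.2], with the axiomatisation of logical equivalence in [11, §5]).

Satisfaction is invariant under permutations of names. So in these formulas auxiliary names can be quantified away, and $n$ and the names of $G$ can be replaced by variables, with a case distinction on their equalities.

### 2.3 Admissible sets

**Definition 2.2.** The relation $\approx_0$ is universal. We set $P\approx_{k+1}Q$ if the following clauses, and their symmetric versions, hold.

1. If $P\equiv\mathbf 0$, then $Q\equiv\mathbf 0$.
2. If $P\equiv P_1\mid P_2$, then $Q\equiv Q_1\mid Q_2$ with $P_i\approx_kQ_i$.
3. If $P\equiv n[P']$, then $Q\equiv n[Q']$ with $P'\approx_kQ'$.
4. If $C$ is static and $C\{P\}\Rightarrow P'$, then $C\{Q\}\Rightarrow Q'$ with $P'\approx_kQ'$.

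Fix an enumeration of the names, so that it makes sense to call a set of processes arithmetical. By induction, each $\approx_k$ is an arithmetical equivalence that contains $\equiv$ and $\approx_{k+1}$ and is invariant under permutations. Note that $\approx_2$ preserves barbs and being single, and that $\approx_3$ implies contextual equivalence.

**Lemma 2.3.** If $P\approx_kQ$ and $C$ is static, then $C\{P\}\approx_kC\{Q\}$.

*Proof.* We use induction on $k$. It suffices to treat $\{\cdot\}\mid R$ and $n[\{\cdot\}]$. Clause 1 is clear, and clause 4 follows by composing contexts. For the first context, clause 2 follows by refinement and induction, and clause 3 holds because one of $P,R$ must be $\mathbf 0$. For the second, all splits are trivial, and clause 3 asks only for the hypothesis at a lower index. ∎

**Definition 2.4.** Let $\mathcal C$ be $\mathrm{MA}$, $\mathrm{MA_G}$ or $\mathrm{MA_F}$, and let $\mathcal S\subseteq\mathcal C$.

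- $\mathcal S$ is *definable* in $\mathcal C$ if it is the set of models in $\mathcal C$ of a closed formula.
- $\mathcal S$ is *finitely supported* if it is invariant under all permutations that fix each name of some finite set.
- $\mathcal S$ is *admissible* in $\mathcal C$ if it is arithmetical, finitely supported, and closed within $\mathcal C$ under some $\approx_k$.

**Proposition 2.5.** Every definable set is admissible.

*Proof.* Each connective preserves arithmeticity, and the names of a formula support its models. Let $k$ bound the nesting of $\mathbf 0$, $\eta[\cdot]$, $\mid$ and $\Diamond$ in the formula. Invariance under $\approx_k$ follows by induction on the formula, using clauses 1–4 for these connectives and Lemma 2.3 for $@$ and $\triangleright$. ∎

## 3. Formulas for data and arithmetic

A *datum* is a hereditarily finite set over the names. Numbers, tuples, finite maps, processes and contexts are coded as data in a standard way. A predicate is *equivariant* if it is invariant under all permutations of names.

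A *table* is a finite product $E$ of processes $m[n[\,]]$, read as a directed graph with edges $(m,n)$. The *graph of a datum* $a$ has as vertices $\{a\}$ and the elements of its transitive closure. It has an edge from each set to each of its members, and a loop on each name. We say that $E$ is a table *for* $a$ if it is a copy of this graph in which names stand for themselves and sets are replaced by other names. This relation is decidable and equivariant, and $E$ determines $a$.

A process *holds* $E$ at the address $z$ if it has exactly one component named $z$, and this component is $z[E]$. It holds $E$ at the address $(n,z)$ if it has exactly one component named $n$, whose content holds $E$ at $z$. Put

$$\mathsf{Table}=\phi_{\rm fin}\wedge(\exists x\exists y.\,x[y[\mathbf 0]])^\omega,\qquad \mathsf{Tab}(z)=z[\mathsf{Table}\wedge\neg©z],\qquad \mathsf{New}\,z.\,\mathcal A=\exists z.(\neg©z\wedge\mathcal A).$$

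**Lemma 3.1.** Let $\rho(a,b,\bar n)$ be an equivariant arithmetical predicate of two data and a tuple of names. There is a formula $\mathcal B_\rho$, with no names and with variables for two addresses and for $\bar n$, such that the following holds. A process holding tables at the two addresses satisfies $\mathcal B_\rho$ iff they are tables for data $a,b$ with $\rho(a,b,\bar n)$.

*Proof.* The formula $z[x[y[\mathbf 0]]\mid\top]\mid\top$ says that $(x,y)$ is an edge of the table at $z$, and longer addresses are treated likewise. The prefix

$$\mathsf{New}\,w.\ w[(\exists\bar x.\,x_1[\cdots x_r[\mathbf 0]\cdots])^\omega]\blacktriangleright\cdots$$

quantifies over finite $r$-ary relations on names, whose tuples can be read in the same way. So we can express weak second-order logic over the infinite set of names, with the two graphs as parameters.

This logic interprets arithmetic. Numbers are cardinalities of finite sets, and equality, sum and product are expressed by the existence of bijections.

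Now quantify over a linear order on a finite set containing $\bar n$ and all the vertices. The rank of a name is the number of its predecessors. We can say that a number $e$ codes a graph: bit $\langle i,j\rangle$ of $e$ is set iff there is an edge from the name of rank $i$ to the name of rank $j$. Let $\pi$ be a permutation that sends the name of rank $i$ to the $i$-th name of the enumeration. The two codes and the ranks of $\bar n$ determine effectively the images under $\pi$ of the graphs and of $\bar n$. By equivariance, the required property is therefore an arithmetical property of these numbers. ∎

**Definition 3.2.** A predicate $\Phi(Q,a)$ of a process and a datum is *expressible* if there is a formula $\mathcal A_\Phi(z)$, without names, such that

$$Q\mid z[E]\models\mathcal A_\Phi(z)\iff\Phi(Q,a)$$

whenever $E$ is a table for $a$ and $z$ occurs in neither $Q$ nor $E$.

Expressible predicates are equivariant, and invariant under $\equiv_E$ in $Q$.

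**Lemma 3.3.** Expressible predicates are closed under Boolean operations. They include the equivariant arithmetical predicates of $a$, and the predicates "$a=\bar n$ and $Q\models\mathcal A(\bar n)$" for $\mathcal A(\bar x)$ without names. If $\Phi,\Psi$ are expressible and $\rho$ is equivariant and arithmetical, then the following are expressible:

- **(a)** there is $b$ with $\rho(a,b)$ and $\Phi(Q,b)$;
- **(b)** $Q\equiv Q_1\mid Q_2$ for some $Q_1,Q_2$ with $\Phi(Q_1,a)$ and $\Psi(Q_2,a)$;
- **(c)** there is $R$ with $\Phi(R,a)$ and $\Psi(Q\mid R,a)$;
- **(d)** $Q\Rightarrow Q'$ for some $Q'$ with $\Phi(Q',a)$;
- **(e)** $a$ is a tuple starting with a name $n$, and $\Phi(n[Q\mid z[E]],(z,a))$ holds for some table $E$ for $a$ and some $z$ occurring in neither $Q$ nor $E$;
- **(f)** $a=(y,b)$, $Q$ is an ambient whose content $Q_1$ holds a table for $b$ at $y$, and $\Phi(Q_1,b)$.

*Proof.* The first claims follow from Lemma 3.1, since $z[\top]\mid\mathcal A$ discards the table. Write $\mathsf{Has}(z)$ for $z[\top]\mid\top$. The formulas for (a)–(d) are

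$$\begin{array}{l}
\mathsf{New}\,z'.\ \mathsf{Tab}(z')\blacktriangleright\big(\mathcal B_\rho(z,z')\wedge(z[\top]\mid\mathcal A_\Phi(z'))\big),\\[2pt]
\mathsf{New}\,z'.\ \mathsf{Tab}(z')\blacktriangleright\big(\mathcal B_=(z,z')\wedge((\mathcal A_\Phi(z)\wedge\mathsf{Has}(z)\wedge\neg\mathsf{Has}(z'))\mid\mathcal A_\Psi(z'))\big),\\[2pt]
\mathsf{New}\,z'.\ \big(\neg©z\wedge(\mathsf{Tab}(z')\mid\neg©z')\wedge\mathcal A_\Phi(z')\big)\blacktriangleright\big(\mathcal B_=(z,z')\wedge(z'[\top]\mid\mathcal A_\Psi(z))\big),\\[2pt]
\Diamond\mathcal A_\Phi(z).
\end{array}$$

In (c), equivariance lets us rename a witness $R$ so that it avoids $z$. In (d), $z[E]$ takes part in no reduction, because $Q$ does not contain $z$.

For (e), first replace the table by an arbitrary table for $a$, as in (a), and let $z$ be its address. Apply $@n$. Add a table for $(z,a)$ at a new address $z'$, check it against the table at $(n,z)$ by Lemma 3.1, and evaluate $\mathcal A_\Phi(z')$.

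For (f), let $n$ be the name of $Q$. Holding a table is definable, and Lemma 3.1 checks that the table at $(n,y)$ is a table for $b$. Then discard the outer table and require

$$n\big[\mathsf{New}\,z'.\ \mathsf{Tab}(z')\blacktriangleright(\mathcal B_=(y,z')\wedge\mathcal A_\Phi(z'))\big].\qquad∎$$

By (a) we may quantify over data and rearrange parameters freely. Using $©$, we may also require names to be fresh for the process. We do both without further comment.

**Lemma 3.4.** If $\Phi$ is expressible and $\mathcal S$ is arithmetical and finitely supported, then $\{Q:\exists P\in\mathcal S.\ \Phi(Q,P)\}$ is definable.

*Proof.* Let $\bar n$ support $\mathcal S$. Let $\rho(\bar m,P)$ say that $P\in\pi\mathcal S$ for some finitary permutation $\pi$ taking $\bar n$ to $\bar m$. This predicate is equivariant and arithmetical, and $\rho(\bar n,P)$ holds iff $P\in\mathcal S$.

Let $\mathcal A(z)$ express $\exists P.\,\rho(\bar m,P)\wedge\Phi(Q,P)$, and fix a table $E$ for $\bar n$. Reading $E$ as a formula, take $\mathsf{New}\,z.\,(z[E]\blacktriangleright\mathcal A(z))$, with $z$ required to differ from the names of $E$. ∎

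## 4. Formulas for contexts

We now show that one formula can run a process in an arbitrary static context given as a datum. The context stays in the table. The process only receives *slots*, which mark where the pieces of the context belong.

### 4.1 Processes with slots

**Definition 4.1.** A *legend* $\kappa=(U,\sigma)$ consists of a nonempty finite set $U$ of names and a finite map $\sigma$ from names outside $U$ to processes. The names in $U\cup\mathrm{dom}\,\sigma$ are *private* and all others are *public*. The values of $\sigma$ must contain only public names.

- A *slot* is a process $\mathsf{open}\,t$ with $t\in\mathrm{dom}\,\sigma$.
- A *route* is a finite product of processes $\mathsf{in}\,m$ with $m$ public.
- A piece of *waste* is a process $z[M\mid E]$, where $z\in U$, $M$ is a route and $E$ is a table. Both may be empty, and $E$ may contain any names.

A *$\kappa$-term* is a process built from slots, waste, and the constructs of MA with public names. No slot may occur twice, and no slot or waste may occur under a replication. The *value* $[\![W]\!]$ of a $\kappa$-term $W$ is obtained by erasing the waste and replacing each slot $\mathsf{open}\,t$ by $\sigma(t)$.

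Any process $Q$ is a term with value $Q$ for the legend $(\{u\},\emptyset)$, when $u$ is fresh. Hence a predicate of values that agrees on terms with an expressible predicate is itself expressible. A datum is *public* if all its names are.

**Definition 4.2.** A *step* is a relation $(W,\kappa)\leadsto_a(W',\kappa')$ with a datum $a$ as parameter. It is *expressible* if, for every expressible $\Phi$, the predicate

$$\exists W',\kappa'.\ \ (W,\kappa)\leadsto_a(W',\kappa')\ \wedge\ \Phi(W',(\kappa',a))$$

of $W$ and $(\kappa,a)$ is expressible. It *implements* a relation $\mathcal R_a$ on processes if the following hold whenever $W$ is a $\kappa$-term and $a$ is public.

- For each successor $(W',\kappa')$, the process $W'$ is a $\kappa'$-term and $a$ is still public. Moreover $W'\in\mathrm{MA_G}$ if $W\in\mathrm{MA_G}$.
- The values of the successors are, up to $\equiv$, exactly the $P'$ with $[\![W]\!]\mathrel{\mathcal R_a}P'$.

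A relation is *implementable* if an expressible step implements it. Implementable relations are closed under composition.

**Lemma 4.3.** The maps $P\mapsto P\mid R$ and $P\mapsto n[P]$, with $R$ and $n$ given in the parameter, are implementable.

*Proof.* For the first, choose a fresh $t$, add $\mathsf{open}\,t$ by Lemma 3.3(c), and put $\sigma(t)=R$. For the second, use Lemma 3.3(e) and add $z$ to $U$. The table left inside $n$ is then waste. ∎

### 4.2 Formulas for reduction

**Lemma 4.4.** The relation $\Rightarrow$ is implementable.

*Proof.* Given $W$, $\kappa=(U,\sigma)$ and $a$, a *program* consists of:

- a legend $\kappa'=(U,\sigma')$, where $\sigma'$ extends $\sigma$ and the new private names occur in neither $W$ nor $a$;
- a name $u\in U$, and a name $g$ occurring in none of $W,\kappa',a$, which we also count as private;
- a finite set of instructions.

An *instruction* is a pair $(t,X)$ with $X=S\mid\mathsf{open}\,r$, together with a single process $P$ for which $S$ *stands*. It must satisfy $\sigma'(t)\equiv P\mid\sigma'(r)$, and $S$ and $P$ must be related as follows:

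$$\begin{array}{l|l}
S & P\\ \hline
n[\mathsf{open}\,s] & n[\sigma'(s)]\\
\mathsf{cap}.\mathsf{open}\,s & \mathsf{cap}.\sigma'(s)\\
\langle n\rangle & \langle n\rangle\\
I(n,s)=(x)\big(\mathsf{open}\,s\mid u[\,x[g[\,]]\mid\mathsf{open}\,n.\mathsf{open}\,g\,]\big) & (x)P_0,\ \text{where } P_0\{n/x\}\equiv\sigma'(s).
\end{array}$$

Here $n$ and $\mathsf{cap}$ are public. The names $r,s$ of all the instructions are pairwise distinct and lie in $\mathrm{dom}\,\sigma'\setminus\mathrm{dom}\,\sigma$. A *packet* for $(t,X)$ is a process

$$u\big[\,M\mid t[\mathsf{out}\,u.\mathsf{open}\,g.X]\mid g[\mathsf{out}\,u]\,\big],\qquad M\text{ a route.}$$

We set $(W,\kappa)\leadsto_a(W',\kappa')$ if, for some program and some product $R$ of one packet per instruction, $W\mid R\Rightarrow W'$ and $g$ does not occur in $W'$.

*The step is expressible.* Being a route is expressible. Apart from its route, a packet is an instance of one of finitely many finite processes. So by Proposition 2.1(3), being a packet for a given instruction, up to $\equiv_E$, is expressible. We require that every component of $R$ be a packet for some instruction, and that each instruction have exactly one. We then apply Lemma 3.3(c) and (d), and test $\neg©g$. Replacing $R$ by an $\equiv_E$-variant changes no expressible predicate.

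*Every successor represents a reduct.* Consider a run $W\mid R\Rightarrow W'$ at the end of which $g$ is absent. Messages contain only public names. There is no capability $\mathsf{in}\,p$ with $p$ private, and no $\mathsf{open}\,z$ with $z\in U$. So no private ambient is ever entered, and no ambient named in $U$ is ever opened.

By induction on the run, each state is built like a $\kappa'$-term, but may also contain the following forms, to which we assign values:

- a packet, from which one or both inner ambients may have exited: value $\mathbf 0$;
- $t[\mathsf{open}\,g.X]$ and $g[\,]$: value $\mathbf 0$;
- $\mathsf{open}\,g.X$, coming from the instruction $(t,X)$: value $\sigma'(t)$;
- $I(n,s)$: the abstraction for which it stands;
- $u[m[g[\,]]\mid\mathsf{open}\,n.\mathsf{open}\,g]$ and $u[g[\,]\mid\mathsf{open}\,g]$: value $\mathbf 0$.

The names $r,s$ identify the instruction, so these values are unambiguous. There are five kinds of reduction.

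1. An ambient named in $U$ moves, reduces internally, or releases one of the two inner ambients of a packet. The value is unchanged.
2. A slot $\mathsf{open}\,t$ opens $t[\mathsf{open}\,g.X]$. This replaces one process of value $\sigma'(t)$ by another.
3. $\mathsf{open}\,g.X$ opens $g[\,]$. The value is unchanged, because $X$ has value $\sigma'(t)$. This cannot happen inside $t$, which is never entered.
4. $I(n,s)$ receives a name $m$. If $m\ne n$, the ambient $u$ that it releases is stuck forever and contains $g$, contrary to our assumption. So $m=n$, and the value performs $\langle n\rangle\mid(x)P_0\to\sigma'(s)$.
5. The redex consists of public constructs outside the private ambients. The value performs the same reduction.

Hence $[\![W]\!]\Rightarrow[\![W']\!]$. Each additional form either contains $g$ or is waste, and each new slot is released at most once. So $W'$ is a $\kappa'$-term. As $R$ is finite, $W'\in\mathrm{MA_G}$ if $W$ is.

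*Every reduct is represented.* It suffices to match one reduction of $[\![W]\!]$. The packets for later reductions can use the same $u$ and $g$, and wait at top level until they are needed.

The redex lies at the end of a path of ambients and involves at most three ambients, prefixes, abstractions or messages. We make the path and the redex appear in the term, from the root downwards. Suppose we have reached a location with content $W_1$ through ambients $m_1,\dots,m_j$, and need a component $P$ of $[\![W_1]\!]$. By refinement, either $P$ is the value of a public component of $W_1$, or $W_1$ has a slot $\mathsf{open}\,t$ with $\sigma(t)\equiv P\mid P_2$.

In the second case, extend $\sigma$ to obtain an instruction $(t,S\mid\mathsf{open}\,r)$ in which $S$ stands for $P$ and $r$ is mapped to $P_2$. If $P$ is an abstraction, let $n$ be the name it is about to receive. Give the packet the route $\mathsf{in}\,m_1\mid\dots\mid\mathsf{in}\,m_j$. It travels to the slot and its inner ambients exit. Two openings then turn the slot into $S\mid\mathsf{open}\,r$, leaving the waste $u[\,]$.

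Once the redex is present, we reduce it. If some $I(n,s)$ was used, we also perform the two openings in the ambient it releases. No occurrence of $g$ introduced by these packets remains. ∎

The value of a term has the barb $n$ iff the term has a public component named $n$, or a top-level slot whose value has this barb. With Lemmas 4.3 and 4.4, it follows that

$$[\![W]\!]\mid R\Downarrow n\quad\text{agrees on terms with an expressible predicate.}\tag{1}$$

### 4.3 Contexts of arbitrary depth

**Proposition 4.5.** The relation $C\{P\}\Rightarrow P'$ between $P$ and $P'$, with the static context $C$ given in the parameter, is implementable.

*Proof.* If the hole is at top level, compose Lemmas 4.3 and 4.4. Otherwise write $C\{P\}=C_0\{n[P\mid R]\}$, where the hole of $C_0$ lies under ambients $n_1,\dots,n_j$. Choose fresh public names $p,q,w,e$ and put

$$D\{P\}=C_0\{\mathsf{open}\,p.\mathsf{open}\,q\}\ \mid\ q\big[\,\mathsf{in}\,n_1.\cdots.\mathsf{in}\,n_j.\,p[\mathsf{out}\,q]\ \mid\ n[P\mid R]\,\big].$$

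The hole of $D$ has depth two, so the relation $D\{P\}\Rightarrow P'$ is implementable. We claim that the reducts of $C\{P\}$ are exactly the reducts of $D\{P\}$ in which $q$ has been opened. One inclusion holds because $D\{P\}\Rightarrow C\{P\}$.

For the other, observe that nothing enters $q$ and only $p$ leaves it. Apart from its path of capabilities, $q$ contains only ambients at its top level. While $q$ is closed, we *read* a state as follows: erase $p$ and $q$, and put the other ambients contained in $q$ in place of the prefix $\mathsf{open}\,p.\mathsf{open}\,q$, or of its residual $\mathsf{open}\,q$. The initial reading is $C\{P\}$.

Moves of $p$ and $q$, and the opening of $p$, leave the reading unchanged. Any other reduction, except the opening of $q$, is a reduction of the reading. Finally, $q$ can be opened only after $p$ has left it, when its path is exhausted. The result is the reading itself, and contains neither $p$ nor $q$. This proves the claim.

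It remains to retain only the successors in which $q$ has been opened. Consider the processes

$$V=w[\mathsf{in}\,m_1.\cdots.\mathsf{in}\,m_l.\mathsf{in}\,q.\ e[\mathsf{out}\,w.\mathsf{out}\,q.\mathsf{out}\,m_l.\cdots.\mathsf{out}\,m_1]\,].$$

If $q$ is still present in a reduct $P'$, then $P'\mid V\Downarrow e$ when the $m_i$ form the path to $q$. Otherwise $\mathsf{in}\,q$ never fires, and $P'\mid V\not\Downarrow e$ for all $V$. By (1), this condition is expressible. ∎

## 5. Expressive completeness

### 5.1 Behavioural properties

Let $P\sim_0Q$ mean that $P\Downarrow n\iff Q\Downarrow n$ for all $n$. Let $P\sim_{k+1}Q$ mean that, for all static $C$, each reduct of $C\{P\}$ is $\sim_k$-related to a reduct of $C\{Q\}$, and conversely. These approximants of reduction barbed congruence are equivariant arithmetical equivalences. Already $\sim_1$ implies contextual equivalence.

**Theorem 5.1.** Let $\mathcal S\subseteq\mathrm{MA}$ be closed under contextual equivalence, or more generally under some $\sim_k$. Then $\mathcal S$ is definable iff it is arithmetical and finitely supported.

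*Proof.* Necessity is Proposition 2.5. For sufficiency, we show by induction on $k$ that, for public $P$, the predicate $[\![W]\!]\sim_kP$ agrees on terms with an expressible predicate. For $k=0$, use (1). Next, $[\![W]\!]\sim_{k+1}P$ holds iff, for all $C$ and $P'$,

$$C\{[\![W]\!]\}\Rightarrow\ \sim_kP'\iff C\{P\}\Rightarrow\ \sim_kP'.$$

Private names occur in neither $[\![W]\!]$ nor $P$, so by equivariance it suffices to consider public $C$ and $P'$. The left side is expressible by Proposition 4.5 and induction, and the right side is arithmetical.

Thus $Q\sim_kP$ is expressible. Since $\mathcal S=\{Q:\exists P\in\mathcal S.\ Q\sim_kP\}$, Lemma 3.4 applies. ∎

### 5.2 Intensional properties

Clause 3 of Definition 2.2 poses a new problem. A formula that descends into an ambient loses its table. Sending a table inside requires $\Diamond$, during which the process may reduce. But just after a $\Diamond$, further reductions are harmless. At that moment we can send tables to all the ambients at once, provided there are finitely many.

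Let $y\in U$. A $\kappa$-term is *labelled by $y$* if, for each of its active ambients $n[W_1]$ outside the waste, $W_1$ holds at $y$ a table for $(y,\kappa,P_1)$ with $P_1\equiv[\![W_1]\!]$. Parallel parts of a labelled term are labelled, and so are the contents of its public ambient components.

**Lemma 5.2.** For each $k$ there are expressible predicates $\mathrm{Cert}_k$ and $\mathrm{Run}_k$ such that, for every $\kappa$-term $W\in\mathrm{MA_G}$, every $y\in U$ and all public $P$ and $C$:

1. $\mathrm{Cert}_k(W,(y,\kappa,P))$ implies $[\![W]\!]\approx_kP$, and the converse holds if $W$ is labelled by $y$;
2. $\mathrm{Run}_k(W,(\kappa,C,P))$ holds iff $C\{[\![W]\!]\}\Rightarrow\ \approx_kP$.

*Proof.* Take $\mathrm{Cert}_0$ to be true. We construct $\mathrm{Run}_k$ from $\mathrm{Cert}_k$, and $\mathrm{Cert}_{k+1}$ from both.

*Construction of $\mathrm{Run}_k$.* This predicate asserts that we can do the following.

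- Pass to a successor $(W',\kappa')$ as in Proposition 4.5.
- Choose a fresh name $y$ and add it to the set $U$ of $\kappa'$, obtaining $\kappa''$.
- Add a finite product of pieces of waste $y[M\mid E]$.
- Reduce to some $W''$ that satisfies $\mathrm{Cert}_k(W'',(y,\kappa'',P))$.

This is expressible by Lemma 3.3. By the proof of Lemma 4.4, applied to a program without instructions, $W''$ is a $\kappa''$-term and $[\![W']\!]\Rightarrow[\![W'']\!]$. This gives the forward implication in (2).

Conversely, choose $W'$ with $[\![W']\!]\approx_kP$. Since $W'\in\mathrm{MA_G}$, it has finitely many active ambients. For each one outside the waste, add $y[M\mid E]$, where $M$ is the route to it and $E$ is the table it should hold. After these moves the term is labelled and has the same value. So $\mathrm{Cert}_k$ holds.

*Construction of $\mathrm{Cert}_{k+1}$.* We omit $y$ and $\kappa$, which stay fixed, and all data range over public ones. Call a term *bare* if none of its components is a slot or waste. The predicate $\mathrm{Cert}_{k+1}(W,P)$ asserts that

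$$W\equiv W_0\ \mid\ \textstyle\prod_{t\in T}\mathsf{open}\,t\ \mid\ Z,$$

where $W_0$ is bare, $T\subseteq\mathrm{dom}\,\sigma$ and $Z$ is a product of waste. It further asserts that there is $P_0$ with $P_0\mid\prod_{t\in T}\sigma(t)\approx_{k+1}P$ for which the following hold.

- **(i)** $W_0\equiv\mathbf 0$ iff $P_0\equiv\mathbf 0$.
- **(ii)** Whenever $W_0\equiv W_1\mid W_2$, there is $P_1$ with $\mathrm{Cert}_k(W_1,P_1)$. Moreover, for all $P_1,P_2$, the term $W_0$ has a split $W_1\mid W_2$ with $\mathrm{Cert}_k(W_i,P_i)$ iff $P_0$ has a split $Q_1\mid Q_2$ with $Q_i\approx_kP_i$.
- **(iii)** For each $n$, $W_0$ has the form $n[W_1]$ iff $P_0$ has the form $n[Q_1]$. In that case $W_1$ holds at $y$ a table for some $(y,\kappa,P_1)$ with $P_1\approx_kQ_1$ and $\mathrm{Cert}_k(W_1,P_1)$.
- **(iv)** For all $C$ and $P'$, $\mathrm{Run}_k(W_0,(\kappa,C,P'))$ holds iff $C\{P_0\}\Rightarrow\ \approx_kP'$.

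All this is expressible by Lemma 3.3. Condition (iii) uses part (f).

Suppose $\mathrm{Cert}_{k+1}(W,P)$ holds. Each component of the bare term $W_0$ has a single process as its value. So $[\![W_0]\!]$ is $\mathbf 0$, or is an ambient, exactly when $W_0$ is. By refinement, every split of $[\![W_0]\!]$ comes from a split of $W_0$. By the first half of (ii), both parts of such a split have certificates.

Conditions (i)–(iv) therefore give clauses 1–4 of Definition 2.2 for $[\![W_0]\!]$ and $P_0$, in both directions. As before, equivariance removes the restriction to public contexts. So $[\![W_0]\!]\approx_{k+1}P_0$, and Lemma 2.3 yields $[\![W]\!]\approx_{k+1}P$.

Conversely, let $W$ be labelled and $[\![W]\!]\approx_{k+1}P$. Take $P_0=[\![W_0]\!]$. Conditions (i)–(iv) follow from the induction hypothesis, since the terms $W_1,W_2$ in (ii) and (iii) are labelled. ∎

Say that $\mathcal S\subseteq\mathcal C$ is *closed under expansion* if $Q\in\mathcal C$ and $Q\Rightarrow Q'\in\mathcal S$ imply $Q\in\mathcal S$.

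**Theorem 5.3.** Let $\mathcal S\subseteq\mathrm{MA_G}$ be closed under reduction or under expansion. Then $\mathcal S$ is definable in $\mathrm{MA_G}$ iff it is admissible.

*Proof.* Necessity is Proposition 2.5. By complementation, we may assume that $\mathcal S$ is closed under expansion. If it is also closed under $\approx_k$, then, for $Q\in\mathrm{MA_G}$,

$$Q\in\mathcal S\iff\exists P\in\mathcal S.\ \ Q\Rightarrow\ \approx_kP.$$

Apply Lemma 5.2(2), with the empty context, and Lemma 3.4. ∎

## 6. Finite processes

### 6.1 Arbitrary properties

The *size* $|P|$ of $P\in\mathrm{MA_F}$ is its number of prefixes and messages. Within $\mathrm{MA_F}$, each reduction lowers the size by exactly one.

**Lemma 6.1.** If $P,Q\in\mathrm{MA_F}$ and $P\approx_3Q$, then $|P|=|Q|$.

*Proof.* Take distinct names $c,e,f,h$ that are fresh for $P$ and $Q$, and let $n$ range over the other names. *Scripts* are generated from $f[\mathsf{out}\,c]$ by the operations sending $K$ to

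$$\mathsf{open}\,n.K,\qquad (x)K,\qquad n[h[\,]]\mid\mathsf{open}\,h.K,\qquad \mathsf{out}\,n.K,\qquad \mathsf{in}\,n.\mathsf{in}\,e.\mathsf{out}\,e.K.$$

The *weight* of a script is the number of uses of the last four operations. Say that $P$ *passes* $K$ if

$$c[P\mid K]\mid e[\,]\mid n_1[\,]\mid\dots\mid n_l[\,]\ \Downarrow f$$

for some $n_1,\dots,n_l$. Since $\approx_3$ preserves passing, it suffices to show that $|P|$ is the greatest weight of a script that $P$ passes.

The five operations consume, respectively, a top-level ambient $n$, a message, a prefix $\mathsf{open}\,n$, a prefix $\mathsf{in}\,n$ and a prefix $\mathsf{out}\,n$ of $P$. Each leaves $c$ at top level. Consuming $P$ completely in this way gives a script of weight $|P|$.

Conversely, in a successful run the whole script is executed in order. Each abstraction consumes a message of $P$. Each $n[h[\,]]$ is immobile and must be opened while the script is waiting at $\mathsf{open}\,h$, hence by a prefix of $P$.

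The ambients outside $c$ are empty and nothing from $P$ can leave $c$. So the moves of $c$ form pairs: an entry into an ambient, followed by the exit from it. If the script enters $n$, its next prefix $\mathsf{in}\,e$ is blocked there, so $P$ performs the exit. If the script exits $n$, then for the same reason $P$ performed the entry. Thus each counted operation uses a different prefix or message of $P$. ∎

**Theorem 6.2.** A set $\mathcal S\subseteq\mathrm{MA_F}$ is definable in $\mathrm{MA_F}$ iff it is admissible.

*Proof.* Necessity is Proposition 2.5. Let $\mathcal S$ be closed under $\approx_k$, with $k\ge3$. For $P,Q\in\mathrm{MA_F}$, we claim that $Q\approx_kP$ iff

$$Q\Rightarrow\ \approx_kP\qquad\text{and}\qquad\forall P_1\in\mathrm{MA_F}.\ \big(Q\Rightarrow\ \approx_kP_1\ \text{ implies }\ |P_1|\le|P|\big).$$

The forward implication follows from Lemma 6.1. Conversely, let $Q\Rightarrow Q'\approx_kP$. Taking $P_1=Q$ gives $|Q|\le|P|=|Q'|$, so $Q'\equiv Q$.

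By Lemma 5.2(2), the displayed condition agrees on $\mathrm{MA_F}$ with an expressible predicate. Lemma 3.4 concludes. ∎

### 6.2 Bounded sequentiality degree

The *sequentiality degree* [10] of $P\in\mathrm{MA_F}$ is its greatest number of nested prefixes and messages. The processes of degree $0$ are the finite unordered trees labelled with names. Their depth, width and number of names are unrestricted.

**Proposition 6.3.** There is a constant $\gamma$ such that, if $P,Q\in\mathrm{MA_F}$, $P$ has degree at most $d$ and $P\approx_{\gamma(d+1)}Q$, then $P\equiv Q$.

*Proof.* We use induction on $d$ and write $\approx$ without its index. Each deduction below lowers the index by an absolute constant, and only boundedly many are chained before the induction hypothesis is used. We rely on two facts about processes $P\approx Q$ of $\mathrm{MA_F}$.

- **(A)** If $C$ is a static context of $\mathrm{MA_F}$ and $C\{P\}$ reduces to $P'$ in $j$ steps, then $C\{Q\}$ reduces in exactly $j$ steps to some $Q'\approx P'$. This follows from Lemma 6.1.
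- **(B)** Each component of $P$ is equivalent to a component of $Q$, and conversely. Ambients correspond to ambients of the same name with equivalent contents. This follows from clauses 1–3.

*Step 1: $P$ is a message or a prefix.* Then so is $Q$. If $P=\langle n\rangle$, then $Q\mid(x)x[\,]\Downarrow n$, which forces $Q\equiv\langle n\rangle$.

If $P=\mathsf{cap}.P_1$, take a fresh name $c$. According as $\mathsf{cap}$ is $\mathsf{open}\,n$, $\mathsf{in}\,n$ or $\mathsf{out}\,n$, use the context

$$\{\cdot\}\mid n[\,],\qquad c[\{\cdot\}]\mid n[\,],\qquad n[c[\{\cdot\}]].$$

There $P$ makes one step, so by (A) $Q$ does too. This forces $Q\equiv\mathsf{cap}.Q_1$. The results are equivalent, which gives $P_1\approx Q_1$, directly or by (B). By induction, $P_1\equiv Q_1$.

*Step 2: $P$ has no ambient component.* By (B) and Step 1, $P$ and $Q$ have the same set of components. Split off from $P$ all $r$ copies of a component $S$. The matching part of $Q$ has only components $S$ and has the same size, so it is $S^r$. By symmetry, the multiplicities agree.

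*Step 3: the general case.* Let $v$ range over the root and the active ambients of $P$. For each $v$, take a fresh name $m_v$ and the agent $m_v[\mathsf{in}\,n_1.\cdots.\mathsf{in}\,n_j]$, where $n_1,\dots,n_j$ is the path to $v$. Let $A$ be the product of the agents.

In $|A|$ steps, $P\mid A$ reduces to the process $P^+$ obtained by adding $m_v[\,]$ inside each $v$. By (A), $Q\mid A$ reduces in $|A|$ steps to some $Q^+\approx P^+$. Each $m_v$ names exactly one ambient of $Q^+$. Let $P_v$ and $Q_v$ be the contents of the locations of $P^+$ and $Q^+$ that directly contain it.

We claim that $P_v\approx Q_v$. At the root this holds because barbs are preserved. Otherwise, add $\mathsf{open}\,n_1.\cdots.\mathsf{open}\,n_{j-1}.f[\,]$, with $f$ fresh. In $j-1$ steps, $P^+$ reaches a process with components $f[\,]$ and $n_j[P_v]$. The answer of $Q^+$ takes $j-1$ steps and has the barb $f$, so all its steps are these openings. It has a component $n_j[Y]$ with $Y\approx P_v$, which is therefore an ambient of $Q^+$ with unchanged content. As $Y$ has the barb $m_v$, we have $Y\equiv Q_v$. This proves the claim.

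In particular, all the ambients $m_v$ are empty in $Q^+$. The agents thus account for all $|A|$ steps, and erasing them from $Q^+$ gives $Q$.

We finish by showing $P_v\equiv Q_v$, from the leaves upwards. This uses the claim separately for each $v$, so it costs no further rounds. Split $P_v$ into the product $B$ of its ambient components and the rest $G$. By (B), the matching split $Q_v\equiv B'\mid G'$ has the same form, and $G\equiv G'$ by Step 2.

The components of $B$ are $m_v[\,]$ and the ambients $n[P_w]$ for the children $w$ of $v$. A component of $B'$ equivalent to $n[P_w]$ directly contains $m_w$, so it is $n[Q_w]\equiv n[P_w]$. Hence $B$ and $B'$ have the same set of components. Each occurs once on each side, since it contains an agent. So $P_v\equiv Q_v$. At the root this gives $P^+\equiv Q^+$, whence $P\equiv Q$. ∎

Together with Theorem 6.2, this gives:

**Theorem 6.4.** A set of processes of $\mathrm{MA_F}$ of bounded sequentiality degree is definable in $\mathrm{MA_F}$ iff it is arithmetical, finitely supported and closed under $\equiv$. In particular, this holds for all sets of finite trees. ∎

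## 7. Limits of the logic

In this section a *context* has one hole, which may be under prefixes or abstractions but not under a replication. Write $X\cong_kY$ if $C\{X\}\approx_kC\{Y\}$ for all contexts $C$. This is an equivalence, and contexts preserve it.

**Lemma 7.1.** Let $X\cong_kY$, where $X,Y\not\equiv\mathbf 0$ have no ambient components. Suppose that the following conditions, and their symmetric versions, hold.

1. Each split $X\equiv X_1\mid X_2$ is matched by a split $Y\equiv Y_1\mid Y_2$ with $X_i\cong_kY_i$.
2. For each context $C$, each reduct of $C\{X\}$ is $\approx_k$-related to a reduct of $C\{Y\}$.

Then $X\cong_{k+1}Y$.

*Proof.* We check Definition 2.2 for $C\{X\}$ and $C\{Y\}$. Neither is $\mathbf 0$, and clause 4 follows from (2). If $C\{X\}$ is an ambient, then the hole lies inside it, and $X\cong_kY$ applies. By refinement, a split of $C\{X\}$ either keeps $X$ on one side, so that $X\cong_kY$ applies, or divides $X$ at top level, so that (1) applies. ∎

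### 7.1 Unbounded sequentiality degree

**Proposition 7.2.** Some decidable, finitely supported, $\equiv$-closed set of processes built from $\mathbf 0$, $\mid$ and the prefix $\mathsf{open}\,a$ is not definable in $\mathrm{MA_F}$.

*Proof.* Consider the four lists of nine digits

$$A=001222344,\qquad B=011123334,\qquad A'=001223334,\qquad B'=011122344.$$

They have two properties.

- **(α)** $A$ and $B$ together contain the same multiset of digits as $A'$ and $B'$ together.
- **(β)** A number is a sum of $j$ entries of $A$, or of $j$ entries of $B$, iff it is a sum of $j$ entries of $A'$, or of $j$ entries of $B'$.

Property (α) is checked by inspection. For (β), each list has mean $2$ and contains all five digits. So its sums of $j$ entries form an interval containing $2j$, and it suffices to compare extreme values. For $j=1,\dots,9$, the least sum obtainable from either pair is $0,0,1,3,5,7,10,14,18$. The greatest sums agree by complementation.

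Write $o$ for $\mathsf{open}\,a$. Put $T_0=o.o.o$ and $T_0'=o.(o\mid o)$. Given $T=T_k$ and $T'=T_k'$, define

$$G_i=o.(T^{\,i}\mid T'^{\,4-i}),\qquad X_L=o.\textstyle\prod_{i\in L}G_i,\qquad T_{k+1}=o.(X_A\mid X_B),\qquad T'_{k+1}=o.(X_{A'}\mid X_{B'}),$$

where the product counts repetitions. By induction, $T_k$ and $T_k'$ have equal sizes and are not congruent.

We show $T_k\cong_kT'_k$ by induction. Replacing copies of $T'$ by $T$, one at a time, shows that all the $G_i$ are $\cong_k$-related. The same holds for all the $X_L$, and for $T_{k+1}$ and $T'_{k+1}$. Condition (1) of Lemma 7.1 is then immediate, as these two processes are single.

For condition (2), a run of $C\{T_{k+1}\}$ fires some number $N$ of prefixes of $T_{k+1}$. What remains, say $Z$, lies in one location, and the run ends in some $C'\{Z\}$. All the prefixes are $\mathsf{open}\,a$. So if $Z'$ remains of $T'_{k+1}$ after any $N$ firings, the same run leads from $C\{T'_{k+1}\}$ to $C'\{Z'\}$. It suffices to find such a $Z'\cong_kZ$.

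Fire as many prefixes of the root and of the $X_L$ as in $T_{k+1}$. Suppose that $j$ of the $G_i$ were fired there. By (β) if one $X_L$ was fired, and by (α) if both were, we can fire $j$ of the $G_i$ with the same sum of indices. This releases the same numbers of copies of $T$ and of $T'$, inside which we fire the same prefixes. Now $Z$ and $Z'$ differ only in corresponding unfired processes, which are $\cong_k$-related. The symmetric case is identical.

The set of processes congruent to some $T_k$ is decidable and supported by $a$. It contains no $T'_k$, because the sizes increase with $k$. So it is closed under no $\approx_k$, and Proposition 2.5 applies. ∎

### 7.2 Replication

For $\mathcal A$ with only single models, the intended meaning of $!\mathcal A$ in [10, §4.3] is that all components satisfy $\mathcal A$ and at least one is replicated.

**Proposition 7.3.** Let $\mathcal A$ be the formula of [10] that defines the processes $\mathsf{open}\,n.P$. No formula defines $!\mathcal A$.

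*Proof.* Put

$$K=\ !n[\,]\mid\,!\mathsf{open}\,n,\qquad H_0=\mathsf{open}\,n.K,\qquad H_{i+1}=\mathsf{open}\,n.(K\mid\,!H_i).$$

Let $X,Y$ be nonzero products of processes $H_i$ with $i\ge k$, possibly replicated. We show that $X\cong_kY$ if their numbers of components, counted in $\mathbb N\cup\{\omega\}$, are equal or both at least $2^k$.

Suppose this holds for $k$, and let $X,Y$ be as required for $k+1$. A split of $X$ is matched by a split of $Y$ in which corresponding parts have equally many components, or both at least $2^k$. This gives condition (1) of Lemma 7.1.

For condition (2), a run in which no component of $X$ fires can be copied. Otherwise the first firing releases $K$, and some $!H_i$ with $i\ge k$. The run ends in

$$C'\{X'\mid K\mid\textstyle\prod_{l\le i<k}!H_i\}$$

for some $l\le k$, where $X'$ has infinitely many components, all of index at least $k$.

On the other side, match the first firing by any component of $Y$. Then use the ambients of $K$ at once to fire successive $H_i$, until exactly the same processes $!H_i$ with $i<k$ are present. Match each later firing by the prefix $\mathsf{open}\,n$ of $K$. Since $K\mid K\equiv K$, the final state is the one above, with $X'$ replaced by another infinite product $Y'$ of indices at least $k$. By induction, $X'\cong_kY'$.

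Hence $!H_k\approx_kH_k^{\,2^k}$ for every $k$. Only the first of these should satisfy $!\mathcal A$, and Proposition 2.5 concludes. ∎

### 7.3 The hypotheses of Theorem 5.3

**Proposition 7.4.** Some admissible subset of $\mathrm{MA_G}$ is not definable in $\mathrm{MA_G}$. Some admissible subset of $\mathrm{MA}$ that is closed under expansion is not definable in $\mathrm{MA}$.

*Proof.* Put

$$K_i=c[\,]\mid\,!\mathsf{open}\,c.(c[\,]\mid b[\,])\mid\,!\mathsf{open}\,b\mid b[\,]^i,\qquad P_{ij}=n[K_i]\mid m[K_j].$$

Then $K_i\Rightarrow K_j$ for all $i,j$. However, for some constant $k_0$, $K_i\approx_{k_0}K_j$ implies $i=j$. Indeed, split off $b[\,]^i$. The matching part must be $b[\,]^l$ with $l\le j$, and $l=i$ by Proposition 6.3. So $i\le j$, and symmetrically $j\le i$.

Take $k=k_0+3$ and put

$$\mathcal S_1=\{P\in\mathrm{MA_G}:\exists i.\ P\approx_kP_{ii}\},\qquad \mathcal S_2=\{P:\exists i.\ P\Rightarrow\ \approx_k\ !P_{ii}\}.$$

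Both sets are admissible, and $\mathcal S_2$ is closed under expansion. Every reduct of $!P_{ij}$ has the components $n[K_i]$ and $m[K_j]$. Matching components shows that $P_{ij}\in\mathcal S_1$ iff $i=j$, and that $!P_{ij}\in\mathcal S_2$ iff $i=j$.

Fix a formula $\mathcal A$. Call $i,j$ *alike* if $K_i$ and $K_j$ satisfy the same closed instances of subformulas of $\mathcal A$. Up to permutations fixing $b$, $c$ and the names of $\mathcal A$, there are finitely many instances. So some distinct $i,j$ are alike.

A *pattern* $Z$ is a process that may contain active occurrences, possibly replicated, of an additional single process $\star$. Let $Z(i)$ result from replacing $\star$ by $m[K_i]$. We show by induction on subformulas that $Z(i)$ and $Z(j)$ satisfy the same instances, for all patterns $Z$.

- The cases of $\mathbf 0$, the Boolean connectives and $\forall$ are immediate.
- The connectives $@$ and $\triangleright$ only enlarge the pattern.
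- By refinement, a split of $Z(i)$ comes from a split of $Z$.
- If $Z(i)$ is an ambient, then either $Z\equiv\star$, and we use that $i,j$ are alike, or $Z\equiv h[Z']$, and we use induction.
- A run of $Z(i)$ involves finitely many copies of $m[K_i]$. In $Z(j)$, first reduce the corresponding copies of $m[K_j]$ to $m[K_i]$, then perform the same run. The results are $Z'(i)$ and $Z'(j)$ for one pattern $Z'$.

Thus $\mathcal A$ separates neither $P_{ii}$ from $P_{ij}$, nor $!P_{ii}$ from $!P_{ij}$. It defines neither $\mathcal S_1$ nor $\mathcal S_2$. ∎

We leave open whether Theorem 6.2 extends to finite processes with abstractions, and whether Theorem 5.1 extends to sets closed only under barbed congruence itself.

## References

1. R. Brochenin, S. Demri, É. Lozes. On the almighty wand. *Information and Computation* 211, 2012.
2. L. Caires, É. Lozes. Elimination of quantifiers and undecidability in spatial logics for concurrency. *Theoretical Computer Science* 358, 2006.
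3. L. Cardelli, G. Ghelli. TQL: a query language for semistructured data based on the ambient logic. *Mathematical Structures in Computer Science* 14, 2004.
4. L. Cardelli, A. D. Gordon. Mobile ambients. *Theoretical Computer Science* 240, 2000.
5. L. Cardelli, A. D. Gordon. Anytime, anywhere: modal logics for mobile ambients. *POPL*, 2000.
6. W. Charatonik, J.-M. Talbot. The decidability of model checking mobile ambients. *CSL*, 2001.
7. S. Dal Zilio, D. Lugiez, C. Meyssonnier. A logic you can count on. *POPL*, 2004.
8. A. Dawar, P. Gardner, G. Ghelli. Adjunct elimination through games in static ambient logic. *FSTTCS*, 2004.
9. A. D. Gordon, L. Cardelli. Equational properties of mobile ambients. *Mathematical Structures in Computer Science* 13, 2003.
10. D. Hirschkoff, É. Lozes, D. Sangiorgi. On the expressiveness of the Ambient Logic. *Logical Methods in Computer Science* 2(2:3), 2006.
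11. D. Hirschkoff, É. Lozes, D. Sangiorgi. Separability in the Ambient Logic. *Logical Methods in Computer Science* 4(3:4), 2008.
12. D. Hirschkoff, É. Lozes, D. Sangiorgi. Separability, expressiveness, and decidability in the Ambient Logic. *LICS*, 2002. (Preliminary version of parts of [10] and [11].)
13. D. Sangiorgi. Extensionality and intensionality of the ambient logics. *POPL*, 2001.
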